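\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\pcol}{\operatorname{pcol}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the island theorem for graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Norin determined the clustered coloring number, the clustered
list chromatic number and the bootstrap percolation threshold of every
minor-closed class of bounded treewidth. We give a short proof of their theorem.
It applies Menger's theorem to a nested sequence of vertex sets and looks at the
vertex of each set that percolation reaches first. We also shorten the proof of
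their theorem on islands in sparse minor-free graphs, which implies that graphs
on a fixed surface are $4$-colorable with bounded clustering.
\end{abstract}

\section{Introduction}\label{sec-intro}

Graphs are finite, simple and non-null, and $t$ is a positive integer. For a set
$U$ of vertices of a graph $G$, we write $N(U)$ for the set of vertices outside
$U$ that have a neighbor in $U$. A non-empty set $I\subseteq V(G)$ is a
\emph{$t$-island} if no vertex of $I$ has $t$ or more neighbors outside $I$.
A coloring has \emph{clustering $C$} if its monochromatic components have at
most $C$ vertices. Esperet and Ochem~\cite{EO} introduced islands as a tool for
finding such colorings; see Wood~\cite{Wood} for a survey.

Islands are also the obstacles to \emph{bootstrap percolation}~\cite{CLR}. In
this process the vertices of a set $S$ are active at the start, and further
vertices are activated one at a time, a vertex being eligible once it has $t$
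active neighbors. The set $S$ \emph{$t$-percolates} if all of $V(G)$ is
eventually active.

\begin{observation}\label{obs-hit}
A set $t$-percolates if and only if it meets every $t$-island.
\end{observation}
\begin{proof}
While a $t$-island has no active vertex, none of its vertices is eligible.
Conversely, if the process stops early, the inactive vertices form a $t$-island.
\end{proof}

Dvo\v{r}\'ak and Norin~\cite{DN} studied four parameters of a class $\GG$. Each
is the least $t$ for which there is a constant $C$ or $\eps>0$ such that every
$G\in\GG$ has the property listed below. All four properties persist when $t$
increases.
\begin{itemize}
\item The \emph{clustered list chromatic number} $\chi^l_\star(\GG)$: from any
lists of $t$ colors, $G$ can be colored with clustering $C$.
\item The \emph{clustered coloring number} $\col_\star(\GG)$: every subgraph of
$G$ has a $t$-island of size at most $C$.
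\item The \emph{pervasive clustered coloring number} $\pcol_\star(\GG)$: there
are at least $\eps|V(G)|$ disjoint $t$-islands in $G$.
\item The \emph{percolation threshold} $p(\GG)$: every $t$-percolating set of
$G$ has at least $\eps|V(G)|$ vertices.
\end{itemize}
If $\GG$ is closed under subgraphs, then
\begin{equation}\label{eq-order}
\chi^l_\star(\GG)\le\col_\star(\GG)\le\pcol_\star(\GG)
\qquad\text{and}\qquad p(\GG)\le\pcol_\star(\GG).
\end{equation}
For the first inequality, remove a small $t$-island, color the rest by
induction, and give each vertex of the island a color that none of its outside
neighbors has. The second holds because one of $\eps|V(G)|$ disjoint islands has
at most $1/\eps$ vertices. The third follows from Observation~\ref{obs-hit}.

Let $I_{t-1}+P_m$ be the graph obtained from an $m$-vertex path by adding $t-1$
pairwise non-adjacent vertices, each joined to the whole path. Dvo\v{r}\'ak and
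Norin conjectured that a proper minor-closed class has clustered coloring number
at most $t$ exactly when it excludes $K_{t,m}$ and $I_{t-1}+P_m$ for some $m$.
They proved this for classes of bounded treewidth. Our purpose is to give a
simpler proof of that theorem.

Later work has concentrated on colorings. Liu and Wood showed that graphs of
bounded treewidth are $(t+1)$-choosable with bounded clustering if they have no
$K_{t,m}$ subgraph~\cite{LWa}, and $t$-choosable with bounded clustering if they
contain no subdivision of $K_{t+1}$~\cite{LWb}. Dujmovi\'c, Esperet, Morin and
Wood~\cite{DEMW} showed that all graphs excluding $K_{t,m}$ and $I_{t-1}+P_m$ as
minors are $t$-colorable with bounded clustering. These theorems do not assert
that small islands exist, and we know of no earlier proof of the island theorem
other than the original one.

\section{Our results}\label{sec-results}

The following is the main theorem of~\cite{DN} in its strongest form. It
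combines Theorem~7, Corollary~8 and Theorem~17 of that paper.

\begin{theorem}\label{thm-main}
Let $\GG$ be a minor-closed class of bounded treewidth. Then
$$\chi^l_\star(\GG)=\col_\star(\GG)=\pcol_\star(\GG)=p(\GG),$$
and this number is at most $t$ if and only if $K_{t,m}\notin\GG$ and
$I_{t-1}+P_m\notin\GG$ for some $m\ge1$.
\end{theorem}

The lower bound is the easy direction. We include the argument, which is
essentially that of~\cite[Lemma~5]{DN}.

\begin{lemma}\label{lemma-lower}
If $\GG$ contains $K_{t,m}$ for all $m$, or $I_{t-1}+P_m$ for all $m$, then
$p(\GG)>t$ and $\chi^l_\star(\GG)>t$.
\end{lemma}
\begin{proof}
Let $A$ be the part of size $t$ in $K_{t,m}$, or the set of $t-1$ added vertices
in $I_{t-1}+P_m$. In the first graph $A$ $t$-percolates, and in the second $A$
together with an end of the path does. Hence $p(\GG)>t$.

Fix $C$, let $m$ be large, and give the vertices of $A$ disjoint lists of size
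$t$. For each set $Q$ consisting of one color from each of these lists, reserve
a separate group of $tC(C+1)$ vertices outside $A$. In $K_{t,m}$ give them the
list $Q$. In $I_{t-1}+P_m$ take them consecutive on the path and give them the
list $Q\cup\{c\}$, where $c$ is a new color. The remaining lists are arbitrary.

Suppose that a coloring from these lists has clustering $C$, and let $Q$ be the
set of colors used on $A$. Each color of $Q$ appears fewer than $C$ times in the
group of $Q$, so fewer than $tC$ vertices of this group have a color in $Q$. In
$K_{t,m}$ this is impossible. In $I_{t-1}+P_m$ it leaves $C+1$ consecutive
vertices of color $c$, again a contradiction.
\end{proof}

The substance of Theorem~\ref{thm-main} is the following bound.

\begin{theorem}\label{thm-perc}
For positive integers $k$, $t$ and $m$, let
$$q=6k(2k+1)\qquad\text{and}\qquad L=\bigl(4^k(t+1)m\bigr)^{2k}.$$
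If $G$ has treewidth less than $k$ and has neither $K_{t,m}$ nor $I_{t-1}+P_m$
as a minor, then every $t$-percolating set $S$ of $G$ satisfies
$|V(G)|<q^L|S|$.
\end{theorem}

As in~\cite{DN}, the forbidden minor is built from a few disjoint paths and many
vertices that each have neighbors on $t$ of the paths. Dvo\v{r}\'ak and Norin
find these vertices inside the bags of a path decomposition. A bag has two
boundaries, so two boundary neighbors of a vertex may lie on the same path. They
exclude this by making the decomposition proper, linked and appearance-universal,
with large interiors. A further induction on the graph then produces an island
avoiding a given set of linear size.

We use nested sets in place of bags. The neighborhood of each set will meet each
path only once, so the neighbors lie on different paths automatically. From each
set we take the vertex that is activated first. This choice is the new
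ingredient: it supplies $t$ neighbors outside the set, and it keeps the chosen
vertices distinct when the sets are modified. No decomposition has to be
cleaned, and the only outside result needed for Theorem~\ref{thm-main} is
Menger's theorem.

\medskip

We also reprove the other main result of~\cite{DN}, Theorems~11 and~18 there.
Its original proof is already short, so the gain here is smaller.

\begin{theorem}\label{thm-sparse}
For every graph $H$, integer $t\ge1$ and real $\alpha>0$, there are
$C,\delta>0$ such that every $H$-minor-free graph $G$ with
$|E(G)|\le(t-\alpha)|V(G)|$ has at least $\delta|V(G)|$ disjoint $t$-islands of
size at most $C$.
\end{theorem}

Graphs on a fixed surface exclude a complete minor, and by Euler's formula they
have at most $\frac72|V(G)|$ edges unless $|V(G)|$ is bounded. Since $V(G)$ is
always an island, Theorem~\ref{thm-sparse} gives this class clustered coloring
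number at most four. This is how the conjecture of Esperet and Ochem is settled
in~\cite{DN}.

Sections~\ref{sec-sparse} and~\ref{sec-tw} are independent of each other. The
former proves Theorem~\ref{thm-sparse}, and the latter proves
Theorems~\ref{thm-perc} and~\ref{thm-main}.

\section{Islands in sparse classes with small separators}\label{sec-sparse}

We use the separator theorem of Alon, Seymour and Thomas~\cite{AST}: the vertex
set of an $a$-vertex graph with no $K_h$ minor can be partitioned into possibly
empty sets $A_1$, $X$, $A_2$ such that $|X|\le h^{3/2}\sqrt a$,
$|A_1|,|A_2|\le 2a/3$, and no edge joins $A_1$ to $A_2$.

The proof in~\cite{DN} breaks the graph into small components by the recursion
of Lipton and Tarjan~\cite{LT}, averages over the components, and then takes a
minimal set incident with few edges. We keep only the last step. A lower-order
correction term, a familiar device in inductions on separators, forces the
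minimal set to be small.

\begin{proof}[Proof of Theorem~\ref{thm-sparse}]
Let $c=|V(H)|^{3/2}$, $C=\max\{2,(14tc/\alpha)^6\}$, $\delta=\alpha/(2tC)$ and
$n=|V(G)|$. For $A\subseteq V(G)$, let $e(A)$ count the edges of $G$ with at
least one end in $A$, and let $d(A)=t|A|-e(A)$. The function
$g(x)=\frac\alpha2(x-x^{2/3})$ is non-decreasing on the non-negative integers.

Let $Z$ be the union of a maximal family of disjoint $t$-islands of size at most
$C$, and suppose that the family has fewer than $\delta n$ members. Then
$$d(V(G)\setminus Z)\ge\alpha n-t|Z|>\alpha n/2\ge g(|V(G)\setminus Z|).$$
Choose an inclusion-minimal $A\subseteq V(G)\setminus Z$ with $d(A)>g(|A|)$.
It is non-empty, as $d(\emptyset)=g(0)=0$. Removing from $A$ a vertex with at
least $t$ neighbors outside $A$ would not decrease $d(A)$, so $A$ is a
$t$-island. By the maximality of the family, $a=|A|$ exceeds $C$.

Apply the separator theorem to $G[A]$. As $e(A_1)+e(A_2)\le e(A)$, the
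minimality of $A$ gives
$$g(a)<d(A)\le d(A_1)+d(A_2)+t|X|\le g(|A_1|)+g(|A_2|)+tc\sqrt a.$$
Since $|A_i|\le2a/3$ and $(3/2)^{1/3}>8/7$, we have
$g(|A_i|)\le\frac\alpha2|A_i|\bigl(1-\frac87a^{-1/3}\bigr)$. The last factor is
positive because $a>2$. Therefore
$g(|A_1|)+g(|A_2|)\le g(a)-\frac{\alpha}{14}a^{2/3}$. It follows that
$\frac{\alpha}{14}a^{2/3}<tc\sqrt a$, which contradicts $a>C$.
\end{proof}

\section{Islands in classes of bounded treewidth}\label{sec-tw}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node
of a tree $T$, so that every edge lies in a bag and the nodes whose bags contain
any given vertex form a non-empty subtree. Treewidth less than $k$ means that
all bags can be taken of size at most $k$. We may also take $T$ to have maximum
degree at most three, by replacing each node of larger degree with a path of
nodes having the same bag.

We begin with two standard facts about such decompositions, and prove both. The
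first is a case of the packing and covering argument of Robertson and
Seymour~\cite[(8.6), (8.7)]{RS}.

\begin{lemma}\label{lemma-pack}
If $G$ has treewidth less than $k$ and has at most $\nu$ disjoint $t$-islands,
then $G$ has a $t$-percolating set of size at most $k\nu$.
\end{lemma}
\begin{proof}
Each component of a $t$-island is a $t$-island, so by Observation~\ref{obs-hit}
it suffices to meet the connected ones. Root $T$. The nodes whose bags meet a
connected island form a subtree; call its node nearest the root the \emph{top}
of the island. Start with $S=\emptyset$. While some connected $t$-island avoids
$S$, choose one whose top is deepest, and add the bag of its top to $S$.

If $J$ is chosen after $I$, then the top of $J$ is no deeper than that of $I$.
If $J$ intersected $I$, its subtree would thus contain the top of $I$, and $J$
would not avoid $S$. So the chosen islands are disjoint, and at most $\nu$ bags
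are added.
\end{proof}

The second is the marking argument used to construct protrusion decompositions;
see~\cite{FLMS,KLPRRSS}.

\begin{lemma}\label{lemma-piece}
Let $G$ have treewidth less than $k$, let $s\ge1$, and let $U,Y\subseteq V(G)$
with $N(U)\subseteq Y\ne\emptyset$. If $|U|\ge6k|Y|s$, then there is a set
$W\subseteq U\setminus Y$ with $|W|\ge s$ and $|N(W)|\le2k$.
\end{lemma}
\begin{proof}
Let $b=|Y|$, and let $T$ have maximum degree at most three. For each vertex of
$Y$, mark a node whose bag contains it. Let $T_0$ be the smallest subtree
containing these nodes, and mark also the nodes of degree three in $T_0$. As
$T_0$ has at most $b$ leaves, fewer than $2b$ nodes are marked, and deleting
them from $T$ leaves fewer than $4b$ components. No component is adjacent to
three marked nodes, since it would then contain a node of degree three in $T_0$.

Let $X\supseteq Y$ be the union of the marked bags. Then
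$|U\setminus X|\ge6kbs-2kb\ge4bs$, and each vertex of $U\setminus X$ appears in
the bags of only one component. Hence for some component $K$, the set $W$ of
vertices of $U\setminus X$ appearing in $K$ has size at least $s$. A vertex
$v\in N(W)$ appears in $K$ and belongs to $U\cup N(U)\subseteq U\cup X$. As
$v\notin W$, we have $v\in X$. So $v$ lies in the bag of one of the at most two
marked nodes adjacent to $K$.
\end{proof}

The next lemma is the pigeonhole step of~\cite[Lemma~30]{DN}.

\begin{lemma}\label{lemma-minor}
Suppose that $G$ contains $w$ disjoint paths and $2^w(t+1)m$ vertices, each of
which has neighbors on at least $t$ of the paths. Then $K_{t,m}$ or
$I_{t-1}+P_m$ is a minor of $G$.
\end{lemma}
\begin{proof}
Some $(t+1)m$ of the vertices have neighbors on the same $t$ paths
$Q_1,\dots,Q_t$. If $m$ of them lie on none of these paths, contracting each
$Q_i$ gives $K_{t,m}$. Otherwise $m$ of them lie on one path, say $Q_1$. Cut
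$Q_1$ into $m$ subpaths containing one of these $m$ vertices each. Contracting
the subpaths and $Q_2,\dots,Q_t$ gives $I_{t-1}+P_m$.
\end{proof}

We come to the central step. Let $S$ be a $t$-percolating set of $G$, and fix an
order in which the other vertices are activated. For a non-empty set
$U\subseteq V(G)\setminus S$, let $\first(U)$ be its earliest vertex. No vertex
of $U$ is active before $\first(U)$, and therefore
\begin{equation}\label{eq-first}
\first(U)\text{ has at least $t$ neighbors in }N(U).
\end{equation}
A \emph{chain} of \emph{length} $\ell$ is a sequence
$U_1\supseteq\dots\supseteq U_\ell$ of non-empty subsets of $V(G)\setminus S$
whose first vertices are distinct. These vertices then occur in increasing order.
The \emph{width} of the chain is $\max_i|N(U_i)|$. The induction in the next
lemma is the usual one for obtaining linked separations, as
in~\cite[Lemma~26]{DN}.

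\begin{lemma}\label{lemma-chain}
Let $w\ge0$ and $M\ge2^w(t+1)m$ be integers. If $G$ has neither $K_{t,m}$ nor
$I_{t-1}+P_m$ as a minor, then there is no chain of length $M^w$ and width at
most $w$.
\end{lemma}
\begin{proof}
We use induction on $w$. The case $w=0$ follows from~\eqref{eq-first}. Let
$w\ge1$, suppose that such a chain exists, and cut it into $M^{w-1}$ blocks of
$M$ consecutive sets. Consider one block, and denote it by
$U_1\supseteq\dots\supseteq U_M$.

Suppose that there are $w$ disjoint paths from $N(U_1)$ to $N(U_M)$, where
one-vertex paths are allowed. For every $i$, each of them starts outside $U_i$
and ends in $U_i\cup N(U_i)$, so it meets $N(U_i)$. As $|N(U_i)|\le w$, the set
$N(U_i)$ consists of exactly one vertex from each path. By~\eqref{eq-first},
each of the $M$ distinct vertices $\first(U_i)$ has neighbors on $t$ of the
paths. This contradicts Lemma~\ref{lemma-minor}.

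By Menger's theorem, some set $X$ of at most $w-1$ vertices therefore meets all
paths from $N(U_1)$ to $N(U_M)$. Let $W$ consist of $U_M$ and the vertices of
all components of $G-X$ that meet $N(U_M)$. Then $N(W)\subseteq X$. Each of
these components avoids $N(U_1)$ and meets $N(U_M)\subseteq U_1\cup N(U_1)$, so
it is contained in $U_1$. Thus
$$U_1\supseteq W\supseteq U_M\qquad\text{and}\qquad|N(W)|\le w-1.$$

Choose such a set $W$ for every block. The chosen sets are nested. Their first
vertices are distinct, because $\first(W)$ lies between $\first(U_1)$ and
$\first(U_M)$ in the activation order, and these intervals are disjoint for
different blocks. We have found a chain of length $M^{w-1}$ and width at most
$w-1$, contrary to the induction hypothesis.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm-perc}]
The set $S$ is non-empty, since $t\ge1$. Suppose that $|V(G)|\ge q^L|S|$. We
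construct sets $U_1,\dots,U_L\subseteq V(G)\setminus S$ with $|U_i|\ge q^{L-i}$
and $|N(U_i)|\le2k$. Lemma~\ref{lemma-piece} with $U=V(G)$ and $Y=S$ gives
$U_1$. For $i<L$, apply the same lemma with $U=U_i$ and
$Y=N(U_i)\cup\{\first(U_i)\}$. Here $6k|Y|\le q$, so we obtain a suitable set
$U_{i+1}\subseteq U_i\setminus\{\first(U_i)\}$. The result is a chain of length
$L$ and width at most $2k$. This contradicts Lemma~\ref{lemma-chain} for $w=2k$
and $M=4^k(t+1)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let all graphs in $\GG$ have treewidth less than $k$, and fix $t$. Suppose that
$K_{t,m}\notin\GG$ and $I_{t-1}+P_m\notin\GG$ for some $m$. By
Lemma~\ref{lemma-pack} and Theorem~\ref{thm-perc}, every $G\in\GG$ has more than
$|V(G)|/(kq^L)$ disjoint $t$-islands. So $\pcol_\star(\GG)\le t$, and
by~\eqref{eq-order} all four parameters are at most $t$.

If there is no such $m$, then $\GG$, being closed under subgraphs, contains all
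the graphs $K_{t,m}$ or all the graphs $I_{t-1}+P_m$. By Lemma~\ref{lemma-lower}
and~\eqref{eq-order}, all four parameters exceed $t$. As $t$ was arbitrary, the
parameters are equal.
\end{proof}

\section{Concluding remarks}

The proof gives explicit constants. A graph as in Theorem~\ref{thm-perc} has a
$t$-island of size less than $kq^L$, and so do its subgraphs. Hence it can be
colored with clustering $kq^L$ from any lists of size $t$. We have not tried to
optimize this bound.

Lemma~\ref{lemma-chain} makes no assumption on treewidth. In the proof of
Theorem~\ref{thm-perc}, treewidth serves only to produce a long chain of bounded
width. We do not know how to replace that step for general minor-closed classes,
and so we leave the full conjecture of Dvo\v{r}\'ak and Norin unresolved.

\end{document}
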